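\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\SO{{\rm SO}}
\def\bangle#1{{\langle #1 \rangle}}

\title{On the derived series of $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an amphichiral $3$-manifold or a graph manifold has no
infinite tower of finite universal abelian covers. For links of
normal surface singularities, we determine when the tower ends in an
integral homology sphere.
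\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented $3$-manifold with
fundamental group~$\pi$. The derived series $\pi^{(0)} := \pi$,
$\pi^{(k+1)} := [\pi^{(k)},\pi^{(k)}]$ defines a tower
$$
\ldots \ \longrightarrow \ M_2 \ \longrightarrow \ M_1
\ \longrightarrow \ M_0 \ = \ M,
$$
in which $M_{k+1}$ is the universal abelian cover of $M_k$, with deck
group $H_1(M_k) = \pi^{(k)}/\pi^{(k+1)}$. We say that $M$ has
\emph{finite derived quotients} if all the groups $\pi/\pi^{(k)}$ are
finite, that is, if all $M_k$ are rational homology spheres. The
tower \emph{stabilizes} if some $\pi^{(k)}$ is perfect.

Does the tower stabilize whenever $M$ has finite derived quotients?
This is the class field tower problem for $3$-manifolds. It is stated
by Cavendish in~\cite{Ca}; see also Roushon~\cite{Rou}. Restrictions
on the finite groups that can occur were found by Reznikov~\cite{Re}
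and Cavendish~\cite{Ca}. The analogous question for $p$-group covers
has a negative answer~\cite{CaDu,BoEl}. Agol's theorem~\cite{Ag}
gives every hyperbolic $M$ a finite cover with $b_1 > 0$, but does
not provide a solvable one.

We answer the question affirmatively, with uniform bounds, for two
classes of manifolds. The first consists of the \emph{amphichiral}
ones, which means those with an orientation reversing
diffeomorphism. It includes hyperbolic manifolds.

\begin{theorem}
\label{thm:amphi}
For an amphichiral $3$-manifold $M$, the following conditions are
equivalent.
\begin{enumerate}
\item[(i)]
The manifold $M$ has finite derived quotients.
\item[(ii)]
The group $\pi/\pi^{(5)}$ is finite.
\item[(iii)]
The group $H_1(M)$ is finite cyclic and $\pi^{(1)}$ is perfect.
\end{enumerate}
\end{theorem}

So, an amphichiral $3$-manifold is either a free cyclic quotient of
an integral homology sphere, or it has a finite regular cover with
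$b_1>0$ whose group is solvable of derived length at most four.
Orientation reversing involutions were used to produce covers with
$b_1>0$ by Hempel~\cite{He} and Wang~\cite{Wa}. In
Theorem~\ref{thm:amphi}, the order of the diffeomorphism is
arbitrary.

The second class consists of the \emph{graph manifolds}, those which
can be cut along tori into circle bundles. Here, Pedersen determined
when $M_1$ is a rational homology sphere~\cite{Pe2} and gave a
criterion for it to be an integral one~\cite{Pe1}. For the whole
tower, we have the following.

\begin{theorem}
\label{thm:graph}
Let $M$ be a graph manifold such that $\pi/\pi^{(6)}$ is finite. Then
$\pi^{(4)}$ is perfect.
\end{theorem}

Neither of the numbers six and four can be lowered, see
Remark~\ref{rem:sharp}. We do not settle the question for all
$3$-manifolds. What remains open is the case of hyperbolic manifolds
that are not amphichiral:

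\begin{corollary}
\label{cor:reduction}
Suppose that $M$ has finite derived quotients and that $\pi^{(4)}$ is
not perfect. Then there is a degree one map from $M$ to a closed
hyperbolic manifold which is not amphichiral, inducing isomorphisms
on all the quotients $\pi/\pi^{(k)}$.
\end{corollary}

Now let $M$ be the link of a normal complex surface singularity. It
is a graph manifold, and the $M_k$, as long as they are compact, are
the links of the iterated universal abelian covers of the
singularity. Let $\Gamma$ be the dual graph of a good resolution.
Recall that $M$ is a rational homology sphere exactly if $\Gamma$ is
a tree of rational curves. In that case, let $d(\Gamma')$ be the
absolute value of the determinant of the intersection matrix of a
subtree $\Gamma'$, and set $d := d(\Gamma) = |H_1(M)|$.

Choose a vertex $v$ as a root. For a vertex $w$, let $\Gamma_w$ be
the subtree formed by $w$ and its descendants, and set
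$d_w := d(\Gamma_w)$. The \emph{weights} at $w$ are the numbers
$d_u$, where $u$ runs through the children of $w$; we write $n_w$ for
their product. We call $w$ \emph{essential} if at least two of its
weights exceed one. Suppose that the weights at $v$, up to order and
omitting ones, occur in the following table. Then the table assigns a
number $N_w$ to every child $w$ of $v$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l}
weights at $v$ & $N_w$
\\
\hline
pairwise coprime & $d$
\\
\hline
$(x,y)$ with $m := \gcd(x,y) > 1$ & $\gcd(d_w,m)\, d/m$
\\
\hline
$(x,2,2)$ & $d_w d/2$
\\
\hline
$(3,3,2)$ & $2 d_w d/3$
\\
\hline
$(4,3,2)$ & $d_w d$
\end{tabular}
\end{center}

\noindent
For a child $u$ of a vertex $w \ne v$, we continue recursively by
$N_u := N_w/\gcd(N_w,n_w/d_u)$.

\begin{theorem}
\label{thm:sing}
For the link $M$ of a normal surface singularity, the following
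conditions are equivalent.
\begin{enumerate}
\item[(i)]
The manifold $M$ has finite derived quotients.
\item[(ii)]
The graph $\Gamma$ is a tree of rational curves and, for some root
$v$, the weights at $v$ occur in the table, the weights at each
$w \ne v$ are pairwise coprime, and $\gcd(N_w,n_w)=1$ holds for each
essential $w \ne v$.
\end{enumerate}
If they hold, then $M_4$ is an integral homology sphere.
\end{theorem}

In the weighted homogeneous case, universal abelian covers are
spectra of Cox rings, and the role of the platonic triples is known
from Hausen and Wrobel~\cite[Thm.~1.1]{HaWr}. Lemma~\ref{lem:seifert}
below is a topological version of that case.

\tableofcontents

\section{Proof of Theorem~\ref{thm:amphi}}

Homology is taken with integer coefficients unless indicated
otherwise. A rational homology sphere $M$ has a nondegenerate
symmetric linking form
$$
\lambda \colon H_1(M) \times H_1(M) \ \to \ \QQ/\ZZ.
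$$
An orientation reversing diffeomorphism $f$ satisfies
$\lambda(f_*x,f_*y) = -\lambda(x,y)$. Since the subgroups $\pi^{(k)}$
are characteristic, $f$ lifts to every $M_k$. We first study the odd
torsion of $H_1(M)$ by means of Lefschetz numbers, and then its
$2$-torsion by means of signatures.

\begin{lemma}
\label{lem:odd}
Let $M$ and $M_1$ be rational homology spheres, $f$ an orientation
reversing diffeomorphism of $M$, and $p$ an odd prime. Then the set
of eigenvalues of $f_*$ on $H_1(M) \otimes \overline{\FF}_p$ is
stable under $\alpha \mapsto -\alpha^{-1}$ and contains neither $1$
nor~$-1$.
\end{lemma}

\begin{proof}
Write $A := H_1(M)$ and let $A[p]$ be the kernel of multiplication by
$p$. For a polynomial $q \in \ZZ[t]$, the endomorphism $q(f_*)$ is
surjective on $A/pA$ if and only if it is bijective on the
$p$-primary part of $A$, and this holds if and only if it is
injective on $A[p]$. Hence $f_*$ has the same set of eigenvalues on
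$A/pA$ and on $A[p]$. These two spaces are dual to each other via
$\lambda$, and $f_*$ changes the sign of~$\lambda$. This proves the
first assertion, and it only remains to exclude the eigenvalue~$1$.

Suppose that $f_*$ fixes an element $a \in A$ of order $p$. Choose a
cell structure on~$M$ and a cellular map homotopic to $f$, and lift
the latter to $g \colon M_1 \to M_1$. As $M_1$ is a rational homology
sphere and $g$ has degree $-1$, the Lefschetz number of $g$ is two.
On the other hand, $g$ commutes with the deck transformation $a$. So
it acts on the cellular chain groups of $M_1$ by endomorphisms of
free $\ZZ[\bangle{a}]$-modules. The trace over $\ZZ$ of such an
endomorphism is divisible by $p$. The Hopf trace formula gives
$p \mid 2$, which is absurd.
\end{proof}

The quantity behind the next proof is the classical signature
invariant of a free involution, see~\cite{Hi}.

\begin{lemma}
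\label{lem:two}
Let $M$ and $M_1$ be rational homology spheres. If $M$ is
amphichiral, then $|H_1(M)|$ is not divisible by four.
\end{lemma}

\begin{proof}
Let $f$ reverse the orientation. Replacing $f$ with an odd power, we
achieve that the order of $f_*$ on $A := H_1(M)$ is a power of two.
We claim that every $f_*$-invariant $x \in A$ of order two satisfies
$\lambda(x,x) = 1/2$.

Consider the nonzero invariant class
$\xi := 2\lambda(x,\cdot) \in H^1(M;\FF_2)$ and its double cover
$\tilde M \to M$. Then $f$ lifts to a diffeomorphism $\tilde f$ of
$\tilde M$. Being covered by $M_1$, the manifold $\tilde M$ is a
rational homology sphere. The Bockstein of $\xi$ reduces to $\xi^2$
modulo two, so the cohomological formula for the linking form reads
$$
2\lambda(x,x) \ = \ \bangle{\xi^3,[M]} \ \in \ \FF_2.
$$
Suppose that this number vanishes. It detects the class of $(M,\xi)$
in the oriented bordism group
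$\Omega_3(B\ZZ/2) = H_3(B\ZZ/2) = \ZZ/2$. Thus $M$ bounds a compact,
connected, oriented $4$-manifold $W$ with a double cover $\tilde W$
bounded by $\tilde M$.

Glue two copies of $W$ along $f$, and two copies of $\tilde W$ along
$\tilde f$. The gluing maps reverse orientation. So we obtain a
double cover $\tilde Z \to Z$ of closed oriented $4$-manifolds, in
which all the halves carry their given orientation. Novikov
additivity and multiplicativity of the signature yield
$$
2\sigma(\tilde W) \ = \ \sigma(\tilde Z) \ = \ 2\sigma(Z)
\ = \ 4\sigma(W).
$$
Hence $\sigma(\tilde W)$ is even. Since $\tilde W$ is connected and
bounded by a rational homology sphere, its rational intersection form
is nondegenerate and $b_3(\tilde W) = b_1(\tilde W)$ holds. Therefore
$b_2(\tilde W)$ is even, and the Euler characteristic
$1 - 2b_1(\tilde W) + b_2(\tilde W)$ is odd. This is impossible for a
double cover, and the claim follows.

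Now assume that $|A|$ is even. As the order of $f_*$ is a power of
two, there is an invariant element $x$ of order two. By the claim,
$A = \bangle{x} \oplus x^\perp$. If the invariant subgroup $x^\perp$
had even order, it would contain an invariant element $y$ of order
two. Then $\lambda(x+y,x+y) = 1/2 + 1/2 = 0$, in contradiction to the
claim for $x+y$.
\end{proof}

\begin{remark}
\label{rem:wedge}
For a rational homology sphere $M$, we have $H_2(M) = H^1(M) = 0$ and
hence $H_2(\pi)=0$. With $A := H_1(M)$, the five-term exact sequence
of the extension $\pi^{(1)} \to \pi \to A$ gives isomorphisms
$$
\pi^{(1)}/[\pi,\pi^{(1)}] \ \cong \ H_2(A) \ \cong \ \Lambda^2 A,
$$
compatible with all automorphisms of $\pi$. In other words,
$\Lambda^2 A$ is the group of coinvariants of the action of $A$ on
$H_1(M_1)$.
\end{remark}

\begin{proposition}
\label{prop:cyclic}
Let $M$ be amphichiral with $\pi/\pi^{(3)}$ finite. Then $H_1(M)$ is
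cyclic, and its order is not divisible by four.
\end{proposition}

\begin{proof}
By assumption, $M$, $M_1$ and $M_2$ are rational homology spheres. In
view of Lemma~\ref{lem:two}, it suffices to show that
$V := H_1(M) \otimes \overline{\FF}_p$ has dimension at most one for
every odd prime $p$. Take an orientation reversing diffeomorphism $f$
fixing the base point. By Lemma~\ref{lem:odd}, applied to the based
lift of $f$ to $M_1$, neither $1$ nor $-1$ is an eigenvalue on
$H_1(M_1) \otimes \overline{\FF}_p$. By Remark~\ref{rem:wedge}, the
same is true on its quotient $\Lambda^2 V$.

Suppose $\dim V \ge 2$. If $f_*$ has an eigenvalue $\alpha$ on $V$
with $\alpha^2 \ne -1$, then $-\alpha^{-1}$ is a different
eigenvalue, by Lemma~\ref{lem:odd}. Their product $-1$ is then an
eigenvalue on $\Lambda^2V$. Otherwise, all eigenvalues on $V$ have
square $-1$, and all eigenvalues on the nonzero space $\Lambda^2V$
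equal $\pm 1$. Both cases are excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amphi}]
Only the implication from (ii) to (iii) needs an argument. Set
$A_k := H_1(M_k)$. Proposition~\ref{prop:cyclic} applies to $M_0$,
$M_1$ and $M_2$. Thus $A_0$, $A_1$ and $A_2$ are finite cyclic, and
$4 \nmid |A_0|$.

We first show $A_2=0$, by a well known argument of Zassenhaus. The
automorphism group of $A_2$ is abelian, so $\pi^{(1)}$ acts trivially
on $A_2$. Hence $\pi^{(1)}/\pi^{(3)}$ is a central extension of the
cyclic group $A_1$, and so it is abelian. This means $A_2=0$.
Consequently, $G := \pi/\pi^{(2)}$ acts freely on the integral
homology sphere $M_2$.

Suppose $A_1 \ne 0$. A generator $g$ of $A_0$ acts on $A_1$ as
multiplication by a residue $u$ modulo $|A_1|$. It preserves the
linking form of $M_1$, which gives $u^2=1$. By
Remark~\ref{rem:wedge}, we have
$A_1/(u-1)A_1 \cong \Lambda^2A_0 = 0$, so $u-1$ is a unit. It follows
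that $u=-1$ and that $|A_1|$ is odd. In particular, $|A_0|$ is even,
say $|A_0| = 2m$, and $m$ is odd. An element of order two of $G$ maps
to $g^m \in A_0$. So it acts by $-1$ on $A_1$ and is not central. But
if a finite group acts freely on a closed manifold with the mod two
homology of a sphere, then all its elements of order two are central,
by Milnor's theorem~\cite{Mi}. We conclude $A_1=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}

Theorem~\ref{thm:graph} and Corollary~\ref{cor:reduction} both rest
on the fact that the deck group of a rational homology sphere is
carried by a single piece of any decomposition.

\begin{lemma}
\label{lem:tree}
Let $\tilde M \to M$ be a finite regular cover such that $\tilde M$
is a rational homology sphere. Cut $M$ along finitely many disjoint
closed oriented surfaces. Then one of the pieces has connected
preimage in $\tilde M$.
\end{lemma}

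\begin{proof}
Because of $b_1(\tilde M)=0$, the dual graph of the lifted
decomposition is a finite tree. The deck group preserves its center.
It also preserves the lifted coorientations of the surfaces, so it
inverts no edge. Hence it fixes a vertex. Since it permutes the
components over any given piece transitively, the assertion follows.
\end{proof}

\begin{proposition}
\label{prop:rotation}
Let $\tilde M \to M$ be a finite regular cover of a graph manifold,
with deck group $G$. If $\tilde M$ is a rational homology sphere,
then there is a central element $h \in G$ such that $G/\bangle{h}$
embeds into $\SO(3)$.
\end{proposition}

\begin{proof}
We can cut $M$ along tori into pieces $S \times S^1$, with $S$ a
compact orientable surface with boundary. Here one uses that the
orientable circle bundle over a M\"obius band also has a Seifert
fibration over the disc. By Lemma~\ref{lem:tree}, the homomorphism
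$\pi_1(S \times S^1) \to G$ is surjective for one of the pieces. The
image $h$ of the fiber is therefore central. The preimage of the
piece is a circle bundle over the regular cover $\tilde S \to S$ with
deck group $G/\bangle{h}$. A nonseparating circle in $\tilde S$ would
give a nonseparating torus in $\tilde M$. So $\tilde S$ has genus
zero. Coning off its boundary circles, we obtain a faithful
orientation preserving action of $G/\bangle{h}$ on $S^2$. Any such
action of a finite group is conjugate to one by rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By assumption, $M_5$ is a rational homology sphere. Apply
Proposition~\ref{prop:rotation} to $G = \pi/\pi^{(5)}$. The finite
solvable subgroups of $\SO(3)$ are cyclic, dihedral, tetrahedral or
octahedral, and so have derived length at most three. Thus $G$ has
derived length at most four, which means $\pi^{(4)} = \pi^{(5)}$.
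\end{proof}

For the corollary and for the next section, we need to remove the
pieces that do not carry the deck group. This is done by the standard
pinching construction.

\begin{definition}
By a \emph{homology handlebody} we mean a compact, connected,
oriented $3$-manifold $Y$ such that $\partial Y$ is a sphere or a
torus and $H_1(Y,\partial Y)=0$ holds.
\end{definition}

By Poincar\'e duality, the last condition says $H_1(Y)=0$ in the case
of a sphere, and $H_1(Y) \cong \ZZ$ in the case of a torus. In the
latter case, we denote the $N$-fold cyclic cover of $Y$ by $Y(N)$.

\begin{construction}
\label{constr:pinch}
Let $Y$ be a homology handlebody. Let $V$ be the ball or the solid
torus with $\partial V = \partial Y$ for which $H_1(\partial Y)$ has
the same kernel in $H_1(Y)$ and in $H_1(V)$. As $V$ is aspherical,
the identity of $\partial Y$ extends to a map $Y \to V$, and this map
is an isomorphism on homology. Given disjoint homology handlebodies
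$Y_1,\ldots,Y_r$ in the interior of a compact, connected, oriented
$3$-manifold $X$, replace each $Y_i$ with its $V_i$. We obtain a
manifold $\bar X$ and a degree one map $X \to \bar X$, called the
\emph{pinch} of $Y_1,\ldots,Y_r$. It is surjective on fundamental
groups.
\end{construction}

\begin{lemma}
\label{lem:pinch}
In Construction~\ref{constr:pinch}, let $Z$ be the pullback to $X$ of
a finite connected cover $\bar Z \to \bar X$. Suppose that all
components of the preimages of the $Y_i$ in $Z$ are homology
handlebodies. Then $H_1(Z) \to H_1(\bar Z)$ is an isomorphism. In
particular, the universal abelian cover of $Z$ is the pullback of
that of $\bar Z$.
\end{lemma}

\begin{proof}
The components over $Y_i$ correspond bijectively to those over $V_i$.
The map between corresponding components is a homeomorphism on the
boundary and is surjective on $H_1$. By assumption, it is then an
isomorphism on homology. Now compare the Mayer--Vietoris sequences of
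$Z$ and $\bar Z$.
\end{proof}

\begin{lemma}
\label{lem:side}
Let $M$ have finite derived quotients, and let $Y \subseteq M$ be a
compact connected submanifold bounded by a sphere or a torus. Suppose
that $M \setminus Y$ has connected preimage in every $M_k$. Then, for
every $k \ge 0$, all components of the preimage of $Y$ in $M_k$ are
homology handlebodies.
\end{lemma}

\begin{proof}
Let $\tilde Y \subseteq M_k$ be such a component. Its complement is
connected. As $M_k$ contains no nonseparating closed oriented
surface, $\partial \tilde Y$ is connected. The same holds for the
components over $\tilde Y$ in $M_{k+1}$. This says that
$H_1(\partial \tilde Y)$ and $H_1(\tilde Y)$ have the same image in
$H_1(M_k)$. Consider the homomorphism
$$
H_1(M_k) \ \to \ H_1(M_k, M_k \setminus \mathrm{int}\,\tilde Y)
\ \cong \ H_1(\tilde Y,\partial \tilde Y).
$$
It is zero on the first of the two images and surjective on the
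second. Hence $H_1(\tilde Y,\partial \tilde Y)$ vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduction}]
Any sphere or torus in $M$ separates $M$ into two sides. By
Lemma~\ref{lem:tree}, one of them has connected preimage in $M_k$ for
infinitely many $k$, and thus for all $k$. Lemma~\ref{lem:side}
applies to the other side $Y$. Let $M \to \bar M$ be the pinch of
$Y$. By Lemma~\ref{lem:pinch} and induction, $M_k$ is the pullback of
$\bar M_k$ for all $k$. So the pinch induces isomorphisms on all
derived quotients, and $\bar M$ satisfies the assumptions of the
corollary.

Pinching along connected sum spheres, we reach an irreducible
manifold after finitely many steps. If it contains an incompressible
torus, we pinch along this torus and then pass to an irreducible
manifold again. The resulting map kills a nontrivial loop of the
torus, so it is not a homotopy equivalence. By Rong's
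theorem~\cite{Ro} together with geometrization, see~\cite{AsFrWi},
all but finitely many maps in an infinite chain of degree one maps of
closed oriented irreducible $3$-manifolds are homotopy equivalences.
Thus the process ends with an irreducible manifold without
incompressible tori. By geometrization, this manifold is Seifert
fibered or hyperbolic. Theorem~\ref{thm:graph} excludes the first
case, and Theorem~\ref{thm:amphi} shows that it is not amphichiral.
\end{proof}

\section{Proof of Theorem~\ref{thm:sing}}

We first treat Seifert manifolds and then work through the resolution
graph, starting from its leaves. We use the following standard facts,
see~\cite{NeRa,EiNe}.

\begin{remark}
\label{rem:seifert}
Let $X$ be a compact oriented Seifert manifold over an oriented
surface. Mark finitely many fibers, including all exceptional ones,
and let $d_1,\ldots,d_r \ge 1$ be their multiplicities. Denote their
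classes by $x_i$ and that of a general fiber by $h$, so that $h$ is
central in $\pi_1(X)$ and $x_i^{d_i}=h$ holds.
\begin{enumerate}
\item[(i)]
Let the base be a sphere and $e$ the Euler number. Then $H_1(X)$ is
finite exactly if $e \ne 0$, and in that case its order is
$|e|\,d_1 \cdots d_r$. The group $H_1(X)/\bangle{h}$ vanishes exactly
if the $d_i$ are pairwise coprime.
\item[(ii)]
Let the base be a disc. Then $H_1(X)$ has the generators $h,x_i$ and
the relations $d_ix_i=h$. It is infinite cyclic exactly if the $d_i$
are pairwise coprime. In that case, with $n := d_1 \cdots d_r$ and a
suitable generator $x$, we have $h = nx$ and $x_i = (n/d_i)x$.
\item[(iii)]
Let $\tilde X \to X$ be a finite regular cover with group $G$. Let
$z$ be the order of $h$ in $G$, and $s_i$ the order of $x_i$ in
$Q := G/\bangle{h}$. Then $x_i$ has order $zs_i$ in $G$. The group
$Q$ acts faithfully on the base of $\tilde X$, with stabilizers of
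order $s_i$ over the $i$-th marked point and trivial ones elsewhere.
Over the $i$-th marked fiber lie $|Q|/s_i$ fibers of multiplicity
$d_i/s_i$. If $X$ is closed, then $\tilde X$ has Euler number
$e|Q|/z$.
\end{enumerate}
\end{remark}

\begin{lemma}
\label{lem:seifert}
Let $M$ be a Seifert manifold over $S^2$ with marked fibers of
multiplicities $d_1,\ldots,d_r$, and with $d := |H_1(M)|$ finite.
Then $M$ has finite derived quotients if and only if
$(d_1,\ldots,d_r)$ occurs in the table of the introduction. In that
case, the order of $x_i$ in $G := \pi/\pi^{(4)}$ is the number $N_i$
given there.
\end{lemma}

\begin{proof}
Let $M$ have finite derived quotients. By Theorem~\ref{thm:graph},
the Seifert manifold $M_4$ is an integral homology sphere. So its
base is a sphere and its multiplicities are pairwise coprime. In the
notation of Remark~\ref{rem:seifert}~(iii), this forces $d_i=s_i$
whenever $s_i<|Q|$. Moreover, $Q$ is a solvable rotation group. If
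$Q$ is trivial, then the $d_i$ are pairwise coprime. If $Q$ is cyclic
and nontrivial, then two of the $s_i$ equal $|Q|$ and the others
equal one, which leads to the second row. Otherwise $s_i<|Q|$ holds
for all $i$, and the nontrivial $s_i$ form one of the triples
$(x,2,2)$, $(3,3,2)$, $(4,3,2)$.

We go through the rows to prove the converse and to compute the
orders $zs_i$.

\smallskip
\noindent
\emph{Case 1.}
The $d_i$ are pairwise coprime. Then $h$ generates $H_1(M)$. The
cover $M_1$ has the same base and multiplicities as $M$, and Euler
number $e/d$. Thus it is an integral homology sphere. We obtain
$G = H_1(M)$, $z=d$ and $s_i=1$.

\smallskip
\noindent
\emph{Case 2.}
The nontrivial $d_i$ are $x,y$. Then $G = \pi$ is cyclic of order
$d$ and is generated by either exceptional fiber. The group $Q$ has
order $m = \gcd(x,y)$. We obtain $z = d/m$ and $s_i = \gcd(d_i,m)$.

\smallskip
\noindent
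\emph{Case 3.}
The nontrivial $d_i$ are $(x,2,2)$, $(3,3,2)$ or $(4,3,2)$. Then
$\pi/\bangle{h}$ is the solvable triangle group of order $q = 2x$,
$12$ or $24$, in which $x_i$ has order $d_i$. The corresponding cover
is a circle bundle over $S^2$ with Euler number $eq \ne 0$. Hence
$\pi$ is finite and equals $G$. We obtain $s_i=d_i$, and $z = |e|q$
equals $d/2$, $2d/3$ or $d$, respectively.
\end{proof}

\begin{construction}
\label{constr:plumb}
Let $\Gamma$ be a resolution graph which is a tree of rational curves
with at least two vertices. The link $M$ is the plumbed manifold of
$\Gamma$, see~\cite{Ne}. It is a union of pieces $S_w \times S^1$,
one for each vertex $w$, where $S_w$ is a sphere with one hole for
each edge at $w$. Fix a root $v$. For $w \ne v$, let $Y_w$ be the
union of the pieces belonging to $\Gamma_w$. Its boundary is a torus.
Dehn filling along the fiber of the parent piece yields the plumbed
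manifold of $\Gamma_w$, whose first homology has order $d_w$. So, if
$Y_w$ is a homology handlebody, then this fiber is $d_w$ times a
generator $x_w$ of $H_1(Y_w)$.

Suppose that $Y_u$ is a homology handlebody for all children $u$ of a
vertex $w$, and pinch these $Y_u$. For $w \ne v$, this turns $Y_w$
into a Seifert manifold $\bar Y_w$ over the disc. For $w=v$, it turns
$M$ into a Seifert manifold $\bar M$ over the sphere, with
$|H_1(\bar M)| = d$. In both cases, we mark the cores of the new
solid tori. Their multiplicities are the weights at $w$.
\end{construction}

\begin{lemma}
\label{lem:branch}
Let $w \ne v$, and let $Y_u$ be a homology handlebody for all
children $u$ of $w$.
\begin{enumerate}
\item[(i)]
The manifold $Y_w$ is a homology handlebody if and only if the
weights at $w$ are pairwise coprime. In that case,
$x_u = \pm (n_w/d_u)x_w$ holds in $H_1(Y_w)$.
\item[(ii)]
Assume that the weights at $w$ are pairwise coprime. Let $N \ge 1$ be
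such that $Y_u(N/\gcd(N,n_w/d_u))$ is a homology handlebody for all
children $u$. Then $Y_w(N)$ is a homology handlebody if and only if
$w$ is not essential or $\gcd(N,n_w)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(i) follows from Lemma~\ref{lem:pinch} and
Remark~\ref{rem:seifert}~(ii). It shows that the covers of the $Y_u$
named in~(ii) are the components over $Y_u$ in $Y_w(N)$. By
Lemma~\ref{lem:pinch}, we may therefore replace $Y_w$ with
$\bar Y_w$. For the cover $\bar Y_w(N)$, the group $Q$ of
Remark~\ref{rem:seifert}~(iii) is cyclic of order $m := \gcd(N,n_w)$.

If $w$ is not essential, then $\bar Y_w$ and $\bar Y_w(N)$ are solid
tori. If $m=1$, then $\bar Y_w(N)$ has the same base and
multiplicities as $\bar Y_w$, so it is a homology handlebody.
Conversely, let $\bar Y_w(N)$ be a homology handlebody and $m>1$. The
base is then a disc, and the multiplicities are pairwise coprime. The
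group $Q$ acts freely on the complement of one point of the disc.
Hence, for all children $u$ with at most one exception, there are
$m \ge 2$ fibers of multiplicity $d_u$. This forces $d_u=1$ for these
children, so $w$ is not essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The last assertion is a consequence of Theorem~\ref{thm:graph}.
Either of the two conditions implies that $\Gamma$ is a tree of
rational curves. If it has only one vertex, then $M$ is a lens space
and both conditions hold. So we can use
Construction~\ref{constr:plumb}.

Assume~(i). Then $M_k=M_4$ holds for all $k \ge 4$. By
Lemma~\ref{lem:tree}, there is a vertex $v$ whose piece has connected
preimage in $M_4$, and hence in all $M_k$. Take $v$ as the root. For
$w \ne v$, the complement of $Y_w$ is connected and contains the
interior of this piece, so its preimages are connected as well. By
Lemma~\ref{lem:side}, each $Y_w$ and all components of its preimages
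in the $M_k$ are homology handlebodies. Lemma~\ref{lem:branch}~(i)
shows that the weights at each $w \ne v$ are pairwise coprime.

By Lemma~\ref{lem:pinch} and induction, $M_k$ is the pullback of
$\bar M_k$ for all $k$. Thus $\bar M$ has finite derived quotients.
By Lemma~\ref{lem:seifert}, the weights at $v$ occur in the table,
and for each child $w$ of $v$, the components over $Y_w$ in $M_4$ are
copies of $Y_w(N_w)$. Lemma~\ref{lem:branch}~(i) and the recursive
definition of the $N_w$ extend the latter statement to all $w \ne v$.
Now Lemma~\ref{lem:branch}~(ii) gives $\gcd(N_w,n_w)=1$ for every
essential $w \ne v$.

Assume~(ii). If $N$ divides $N_w$, then $N/\gcd(N,n_w/d_u)$ divides
$N_u$ for every child $u$ of $w$. Therefore, induction from the
leaves and Lemma~\ref{lem:branch} show that $Y_w(N)$ is a homology
handlebody for all $w \ne v$ and all divisors $N$ of $N_w$. By
Lemma~\ref{lem:seifert}, the manifold $\bar M$ has finite derived
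quotients, and for each child $w$ of $v$, the order of $x_w$ in any
of them divides $N_w$. So Lemma~\ref{lem:pinch} applies to all the
covers $\bar M_k$. By induction, $M_k$ is the pullback of $\bar M_k$,
and in particular it is a finite cover of $M$.
\end{proof}

\begin{remark}
\label{rem:sharp}
The link of the singularity $E_7$ has as fundamental group the binary
octahedral group $G$, which has derived length four. So the number
four in Theorem~\ref{thm:graph} is optimal.

To see that six is optimal, change the self-intersection of the
central vertex $v$ of the $E_7$ graph to $-8$. Attach to $v$ a
$(-1)$-vertex $w$, and to $w$ two leaves of self-intersection $-2$
and $-3$. The intersection lattice is the orthogonal sum of the
negative definite $E_7$ lattice and three copies of $\bangle{-1}$.
Hence we have a resolution graph with $d=2$. The weights at $v$ are
$4,3,2$ and $d_w=1$, the manifold $Y_w$ is a trefoil exterior, and
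$\bar M$ is the link of $E_7$. The class $x_w$ maps to the central
involution, which generates $G^{(3)}$. By Lemma~\ref{lem:pinch}, the
cover $M_k$ is the pullback of $\bar M_k$ for $k \le 4$. Thus $M_4$
arises from $S^3$ by replacing $24$ solid tori with copies of
$Y_w(2)$. Because of $H_1(Y_w(2)) \cong \ZZ \oplus \ZZ/3$, it is a
rational homology sphere but not an integral one. So $\pi/\pi^{(5)}$
is finite, whereas $\pi^{(4)}$ is not perfect.
\end{remark}

\end{document}
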